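\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hs}{\mathcal H_{\mathrm{sur}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Ballistic transport in waveguides with slow decay]{Directional ballistic transport in quantum waveguides with slowly decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

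\begin{abstract}
We consider Schr\"odinger operators whose potential is periodic in $y\in\R^m$ and decays in $x\in\R^n$. Directional ballistic transport of the surface states is known for potentials compactly supported in $x$. We prove it for potentials that are $o(|x|^{-1})$ up to a long-range tail. If $n=1$, or if the potential is radial in $x$, we prove it for decay $O(|x|^{-1/2-\eps})$. For short-range potentials, we deduce that the spectrum is purely absolutely continuous and that ballistic transport holds for all states of finite energy and variance. The main tool is a holomorphic left inverse for the Floquet fibers, built from a Carleman estimate and H\"ormander's $\bar\partial$-estimate.
\end{abstract}
\maketitle

\section{Introduction}

A potential that is periodic along a subspace and decays away from it models a quantum wire or a thin crystalline film. Besides waves that scatter into the surrounding space, it may carry \emph{surface states}, which stay near the guide. One expects them to travel along the guide at non-zero speed, as Bloch waves do in a crystal \cite{AK}. Black, Damanik, Kuchment, Malinovitch and Young \cite{BDKMY} confirmed this for potentials with compact support in the transverse variables.

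The difficulty is that the energies of surface states are eigenvalues of the Floquet fibers, and they may be embedded in the continuous spectrum. In \cite{BDKMY} they are controlled by the Dirichlet-to-Neumann map of a region outside of which the equation is free. If the potential has a tail, there is no such region. If the tail is polynomial, one cannot expect to continue the resolvent across the continuous spectrum either. We show that the embedded eigenvalues vary analytically all the same, and that the transport survives even some tails for which the eigenvalues of the fibers are dense.

\subsection{Main results}
Let $n,m\ge1$, and write points of $\R^{n+m}$ as $(x,y)$. Throughout, $V\in L^\infty(\R^{n+m})$ is real and $\Z^m$-periodic in $y$, and $H=-\Delta+V$. We consider two decay conditions.
\begin{itemize}
\item[(A)] $V=V_1+V_2$, where both terms are real, bounded and periodic in $y$, $V_2$ is Lipschitz in $x$, and, uniformly in $y$,
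\[
|x|\,|V_1|+|V_2|+|x|\,|\nabla_xV_2|\to0\qquad\text{as }|x|\to\infty .
\]
\item[(B)] $|V(x,y)|\le C\langle x\rangle^{-\beta}$ for some $\beta>1/2$, and either $n=1$ or $V$ depends on $x$ only through $|x|$.
\end{itemize}
Condition (A) covers all short-range potentials as well as Coulomb tails. Condition (B) imposes no regularity and allows oscillating tails.

The partial Floquet transform $U$ decomposes $H$ into operators $H(k)$ on the cylinder $\cC=\R^n\times\T^m$; see Section~\ref{sec:prelim}. The space $\Hs$ of surface states consists of those $\psi$ for which $(U\psi)(k)$ lies in the pure point subspace of $H(k)$ for almost every $k$. Let $Q=(X,Y)$ be the position operator and let $Q_H(t)=e^{itH}Qe^{-itH}$. Following \cite{BDMY,BDKMY}, a state $\psi\in D(Q)$ exhibits \emph{directional ballistic transport} if, as $t\to\infty$, $t^{-1}X_H(t)\psi$ tends to zero and $t^{-1}Y_H(t)\psi$ has a non-zero limit.

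\begin{theorem}\label{thm:transport}
Assume \textup{(A)} or \textup{(B)}. Every non-zero $\psi\in\Hs\cap D(Q)\cap H^1(\R^{n+m})$ exhibits directional ballistic transport, and each of the $m$ components of $\lim t^{-1}Y_H(t)\psi$ is non-zero. Moreover, $H|_{\Hs}$ is purely absolutely continuous. In particular, $H$ has no eigenvalues.
\end{theorem}

The main theorem of \cite{BDKMY} is the transport statement for $n\ge2$, $V$ compactly supported in $x$, and $\psi\in H^2$. Under (A), we also obtain an analytic Floquet theory away from the \emph{thresholds} $\tau_j(k)=(k+2\pi j)^2$, $j\in\Z^m$.

\begin{theorem}\label{thm:analytic}
Assume \textup{(A)}. There are countably many balls $O_l\subset\R^m$ and real-analytic functions $\lambda_l:O_l\to\R$ with the following properties.
\begin{enumerate}
\item For almost every $k$, each eigenvalue of $H(k)$ that is not a threshold equals $\lambda_l(k)$ for some $l$ with $k\in O_l$.
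\item The space $\ker(H(k)-\lambda_l(k))$ is non-zero and has a finite basis that is real-analytic in $k\in O_l$ with values in $H^2(\cC)$. Its elements decay exponentially in $x$.
\item $\partial_{k_i}\lambda_l\ne0$ almost everywhere, for every $i$.
\end{enumerate}
\end{theorem}

For short-range potentials, we can describe all states.

\begin{theorem}\label{thm:short}
Suppose that $|V(x,y)|\le C\langle x\rangle^{-1-\eps}$ for some $\eps>0$. Then $H$ is purely absolutely continuous. For every non-zero $\psi\in D(Q)\cap H^1(\R^{n+m})$, the limit of $t^{-1}Q_H(t)\psi$ exists and each of its $y$-components is non-zero. Its $x$-part vanishes if and only if $\psi\in\Hs$.
\end{theorem}

In Theorem~\ref{thm:analytic}, the condition $V_1=o(|x|^{-1})$ cannot be relaxed to $O(|x|^{-1})$. Indeed, the von Neumann--Wigner potential on $\R^3$ \cite[\S XIII.13]{RS4}, regarded as a $y$-independent potential, gives bands $1+\tau_j(k)$ with eigenfunctions that decay only polynomially. Theorem~\ref{thm:transport} does apply to it, through (B), and likewise to the potentials with dense point spectrum in \cite{SimonDense}. We have not been able to decide whether Theorem~\ref{thm:transport} holds for every $V$ that tends to zero as $|x|\to\infty$, and we do not claim that (A) and (B) are optimal for transport.

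\subsection{Related work}
Surface states were studied by Davies and Simon \cite{DS}. Filonov and Klopp \cite{FK} proved absolute continuity of the spectrum for superexponentially decaying $V$, by continuing the resolvent of $H(k)$. For short-range $V$, Filonov \cite{F} excluded eigenvalues. To our knowledge, singular continuous spectrum had not been excluded under any polynomial decay assumption. Hoang and Radosz \cite{HR} excluded eigenvalues for line defects in a two-dimensional periodic background, a setting we do not treat.

Directional ballistic transport was introduced and proved on $\Z^2$ by Black, Damanik, Malinovitch and Young \cite{BDMY}. They expected their method to extend to superexponential decay and regarded short-range decay as out of reach. The continuum case is \cite{BDKMY}, from which we take the aim of rewriting the eigenvalue problem as an analytic left semi-Fredholm problem. Persistence of embedded eigenvalues under changes of the potential is studied in \cite{AHM}.

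Several of our tools are classical. The weighted commutator identity behind Lemma~\ref{lem:scalar} follows Froese and Herbst \cite{FH}. The complexification of $k$ is due to Thomas \cite{T}, and the stratification in Lemma~\ref{lem:zeros} appears in \cite{FK}. Our use of the $\bar\partial$-estimate is in the spirit of Skoda's division theorem \cite{Sk}; for holomorphic solution operators with constant coefficients, see Mantlik \cite{M}. The appendix adapts the almost-everywhere boundedness of solutions of Christ--Kiselev \cite{CK} and Remling \cite{R} to a system along a Lipschitz curve of parameters.

\subsection{Overview of the proof}
Under (A), eigenfunctions away from thresholds decay exponentially. We therefore study $H(k)-E$ on an exponentially weighted space, where a Carleman estimate holds uniformly for complex $(k,E)$. This estimate loses a factor $|x|^{1/2}$, so it does not give a left inverse that can be perturbed by a Neumann series. The key step is to let the exponential rate depend on $(k,E)$ in a strictly plurisubharmonic way. The $\bar\partial$-estimate then gains exactly the factor that was lost, and it yields a left inverse that is holomorphic in $(k,E)$. As a result, the eigenvalues are locally the zeros of an analytic function, and Thomas' argument shows that this function does not vanish along any segment of constant energy.

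To obtain transport, we must exclude eigenvectors of zero velocity for almost every $k$. For any bounded $V$, the corresponding energies lie on countably many nearly horizontal Lipschitz curves. Such curves meet the zero sets above in a negligible set, which settles (A). Under (B), eigenfunctions need not decay exponentially. However, we show that exponentially decaying ones exist at almost every relevant point of these curves, and this is enough.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:inverse} constructs the left inverse, and Section~\ref{sec:fredholm} reduces the eigenvalue problem to finite dimensions. The theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:app} contains the additional argument needed under (B).

\section{Preliminaries}\label{sec:prelim}

\subsection{Floquet theory}
Put $\T^m=\R^m/\Z^m$ and $D_y=-i\nabla_y$. The transform
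\[
(U\psi)(k,x,y)=\sum_{j\in\Z^m}e^{-ik\cdot(y+j)}\psi(x,y+j),\qquad k\in[0,2\pi)^m,
\]
is unitary for normalized Lebesgue measure in $k$. It turns $H$ into the direct integral of the operators
\[
H(k)=-\Delta_x+h(k)+V,\qquad h(k)=(D_y+k)^2,
\]
with domain $H^2(\cC)$. We use the same polynomial expression for all $k\in\C^m$, and write $H_0$ and $H_0(k)$ when $V=0$. The eigenvalues of $h(k)$ are the $\tau_j(k)$, with eigenfunctions $e^{2\pi ij\cdot y}$. Inner products are conjugate-linear in the first entry. We write $r=|x|$ and $\cC_R=\{r>R\}\subset\cC$.

\subsection{Open channels and regular points}
For real $(k,E)$, let $J=\{j:\tau_j(k)<E\}$ be the finite set of \emph{open channels}. We call $(k,E)$ \emph{regular} if $E$ is not a threshold and the numbers $\tau_j(k)$, $j\in J$, are distinct. The regular points form an open set, on which $J$ is locally constant. If $k$ avoids the countably many hyperplanes $\{\tau_j=\tau_l\}$, $j\ne l$, then $(k,E)$ is regular whenever $E$ is not a threshold. Near a fixed regular point $(k_0,E_0)$, we write
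\[
z=(k-k_0,E-E_0)\in\C^{m+1},\qquad A(z)=H(k)-E.
\]
The formal adjoint of $A(z)$ is $A(\bar z)$.

Both (A) and (B) imply the following condition.
\begin{itemize}
\item[(C)] Condition (A) holds with $|x|^{1/2}|V_1|$ in place of $|x|\,|V_1|$.
\end{itemize}
Convolving $V_2$ in $x$ with a fixed mollifier changes it by $o(1/r)$. Under (A) or (C), we may therefore assume that $x\mapsto V_2(x,\cdot)\in L^\infty(\T^m)$ is smooth, with first and second derivatives of size $o(1/r)$.

\section{Construction of a holomorphic left inverse}\label{sec:inverse}

\subsection{Carleman estimates}
We begin with a single open channel.

\begin{lemma}\label{lem:scalar}
For each $q_0>0$ there are $\delta\in(0,1)$ and $C$ with the following property. Let $R\ge1$. On $\{r>R\}\subset\R^n$, let $F=F(r)$ be smooth with $F'>0$, let $q$ be a complex $C^1$ function, and put $\theta=r\im q/F'$. Suppose that
\[
F'+r|F''|+r^2|F'''|\le\delta,\quad \re q\ge q_0,\quad r|\nabla q|\le\delta,\quad |\theta|/r+|\nabla\theta|\le\delta .
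\]
Let $\varrho$ be either $r$ or $(r/F')^{1/2}$. Then every $c\in H^2(\R^n)$ with compact support in $\{r>R\}$ satisfies
\[
\|e^Fc\|_{H^1}\le C\|\varrho\, e^F(\Delta+q)c\|.
\]
\end{lemma}

\begin{proof}
Put $v=e^Fc$ and $f=-e^F(\Delta+q)c$. Then
\[
f=-\Delta v-\tilde qv+\frac{F'}r\Gamma v,
\]
where $\Gamma v=2x\cdot\nabla v+nv-i\theta v$ and $\tilde q=\re q+F'^2+F'/r-F''$. Integration by parts gives
\begin{align*}
\re\ip f{\Gamma v}&=2\|\nabla v\|^2+\int\frac{F'}r|\Gamma v|^2+\int(r\partial_r\tilde q)|v|^2+\im\int v\,\nabla\theta\cdot\nabla\bar v,\\
\re\ip fv&=\|\nabla v\|^2-\int(\re q+F'^2)|v|^2 .
\end{align*}
The hypotheses give $|r\partial_r\tilde q|\le4\delta$, and the second identity gives $q_0\|v\|^2\le\|\nabla v\|^2+\|f\|\|v\|$. For small $\delta$, we therefore have
\[
\|v\|_{H^1}^2+\|(F'/r)^{1/2}\Gamma v\|^2\le C\big(|\ip f{\Gamma v}|+\|f\|\|v\|\big).
\]
Since $|\Gamma v|\le Cr(|v|+|\nabla v|)$, the square of $\|\varrho^{-1}\Gamma v\|$ is bounded by a constant times the left side, for either choice of $\varrho$. As $\varrho\ge1$, the Cauchy--Schwarz inequality completes the proof.
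\end{proof}

\begin{proposition}\label{pr:carleman}
Let $(k_0,E_0)$ be regular. The following estimates hold for all $u\in H^2(\cC)$ with compact support in $\cC_R$.
\begin{enumerate}
\item[(a)] Under \textup{(A)}, there are $b>0$, $R$ and $C$ such that
\[
\|e^Fu\|_{H^1}\le C\|re^FA(z)u\|,\qquad F=\frac{br}{1+\eps r},
\]
for all $\eps>0$ and all $z$ in a real neighborhood of $0$.
\item[(b)] Under \textup{(C)}, for each sufficiently small $a>0$ there are $R$ and $C$ such that
\[
\|e^Fu\|_{H^1}\le C\|r^{1/2}e^FA(z)u\|,\qquad F=\sigma r,
\]
for all $\sigma\in[a,2a]$ and all $z$ in a complex neighborhood of $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varrho=r$ in (a) and $\varrho=r^{1/2}$ in (b). The constants below do not change when $R$ is increased, and $o(1)$ refers to $R\to\infty$. Since $\varrho V_1=o(1)$ on $\cC_R$, this term can be absorbed at the end. So we assume that $V=V_2$.

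For $j\in J$, the eigenvalue $\tau_j(k_0)$ of $h(k_0)$ is simple. For $(k,W)$ near $(k_0,0)$ in $\C^m\times L^\infty(\T^m)$, analytic perturbation theory gives an eigenvalue $\mu_j(k,W)$ and a bounded functional $\ell_j(k,W)$ on $L^2(\T^m)$ with
\[
\ell_j\circ(h(k)+W)=\mu_j\ell_j .
\]
Both are holomorphic, $\mu_j$ is real for real $(k,W)$, and $\ell_j(k_0,0)$ is the $j$th Fourier coefficient. Substitute $W=V_2(x,\cdot)$, and put $q_j=E-\mu_j$ and $c_j(x)=\ell_ju(x,\cdot)$. Then
\[
-(\Delta+q_j)c_j=\ell_jA(z)u-2(\nabla_x\ell_j)\cdot\nabla_xu-(\Delta_x\ell_j)u,
\]
and $\nabla q_j$, $\nabla_x\ell_j$ and $\Delta_x\ell_j$ are all $o(1/r)$.

For small $z$ and large $R$, the functions $\re q_j$ have a fixed positive lower bound. The condition on $F$ in Lemma~\ref{lem:scalar} holds if $b$, respectively $a$, is small. In (a) we have $\theta=0$. In (b) we have $|\im q_j|\le C|z|$ and $F'\ge a$, so the condition on $\theta$ holds once $z$ is small and $R$ is large, depending on $a$. The lemma gives
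\begin{equation}\label{eq:open}
\sum_{j\in J}\|e^Fc_j\|\le C\|\varrho e^FA(z)u\|+o(1)\|e^Fu\|_{H^1}.
\end{equation}

Since $\tau_j(k_0)>E_0$ for $j\notin J$, there are $c_0,C>0$ such that
\[
\re\ip w{(h(k)-E+V_2(x,\cdot)-F'^2)w}\ge c_0\|w\|_{H^1(\T^m)}^2-C\sum_{j\in J}|\ell_jw|^2 .
\]
Indeed, this is clear when $z$, $V_2$ and $F'$ vanish, and it persists when they are small. With $v=e^Fu$, we have
\[
\re\ip v{e^FA(z)u}=\|\nabla_xv\|^2+\re\ip v{(h(k)-E+V_2-F'^2)v}.
\]
Hence $\|v\|_{H^1}\le C\|e^FA(z)u\|+C\sum_{j\in J}\|e^Fc_j\|$. Together with \eqref{eq:open}, this proves both estimates.
\end{proof}

Given $R$, let $\chi(x)$ be a smooth function equal to $0$ for $r\le R+1$ and to $1$ for $r\ge R+2$. Let $\chi_\Lambda(x)=\chi_1(x/\Lambda)$, where $\chi_1\in C_c^\infty(\R^n)$ equals $1$ near the origin.

\begin{corollary}\label{cor:decay}
Assume \textup{(A)} and let $(k_0,E_0)$ be regular. There are $b>0$ and $C$ such that $\|e^{br}u\|\le C\|u\|$ whenever $z$ is small and real and $u\in\ker A(z)$.
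\end{corollary}

\begin{proof}
Apply Proposition~\ref{pr:carleman}(a) to $\chi_\Lambda\chi u$. The weight is bounded, and $r[\Delta_x,\chi_\Lambda]u\to0$ in $L^2$ as $\Lambda\to\infty$. Therefore
\[
\|e^F\chi u\|\le C\|re^{br}[\Delta_x,\chi]u\|\le C\|u\|_{H^1}\le C\|u\|.
\]
Now let $\eps\to0$.
\end{proof}

\subsection{The left inverse}
We use the following case of H\"ormander's estimate \cite[Lem.~4.4.1]{H}. Let $\B$ be a ball in $\C^{m+1}$, let $\mu>0$, and let $\Pi$ be the orthogonal projection onto the holomorphic functions in $L^2(\B,e^{-\mu|z|^2}dz)$, where $dz$ is Lebesgue measure. If $w$ is smooth on $\overline\B$, then
\begin{equation}\label{eq:dbar}
\int_\B|w-\Pi w|^2e^{-\mu|z|^2}dz\le\frac2\mu\int_\B|\bar\partial w|^2e^{-\mu|z|^2}dz .
\end{equation}

\begin{proposition}\label{pr:inverse}
Assume \textup{(C)}. Let $(k_0,E_0)$ be regular and let $b>0$. There are $R$, a ball $\B\subset\C^{m+1}$ centered at $0$, and a holomorphic family $G(z)$ of bounded operators on $L^2(\cC_R)$ such that
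\begin{equation}\label{eq:inverse}
u=G(z)e^{br}A(z)u\qquad\text{for all }z\in\B,\ u\in C_c^\infty(\cC_R).
\end{equation}
\end{proposition}

\begin{proof}
Fix $a<\min(b/2,1)$ and $R$ for which Proposition~\ref{pr:carleman}(b) holds. Let $M$ be a large constant, to be chosen. Let $\B$ lie in the neighborhood given by that proposition, with radius $\rho\le1$ so small that $M\rho\le1$ and $M\rho^2\le a$. Put
\[
F(z,x)=(a+M|z|^2)r,\qquad \mathfrak H=L^2\big(\B\times\cC_R,\ r^{-1}e^{-2F}dz\,dx\,dy\big).
\]
Let $\Pi$ be the orthogonal projection in $\mathfrak H$ onto the functions holomorphic in $z$. For fixed $(x,y)$, it acts as the projection in \eqref{eq:dbar} with $\mu=2Mr$.

Let $\mathfrak T$ be the space of functions $u=e^{-2F}p$, where $p$ is a holomorphic polynomial in $z$ with coefficients in $C_c^\infty(\cC_R)$. For $u\in\mathfrak T$, set
\[
Tu=re^{2F}A(\bar z)u,\qquad N(u)^2=\int_\B\|e^Fu\|_{H^1(\cC)}^2\,dz .
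\]
We integrate the Carleman estimate over $\B$, with $\sigma=a+M|z|^2$. This gives $N(u)^2\le C_0\|Tu\|_{\mathfrak H}^2$, where $C_0$ does not depend on $M$.

Since $p$ is holomorphic and $\partial_{\bar z_i}F=Mz_ir$, we have
\[
\partial_{\bar z_i}Tu=re^{2F}\big((\partial_{z_i}A)(\bar z)+2Mz_i[r,-\Delta_x]\big)u .
\]
The operator in parentheses has order one, and its coefficients are bounded independently of $M$ because $M\rho\le1$. Thus $|\bar\partial Tu|\le Cre^{2F}(|u|+|\nabla u|)$. Applying \eqref{eq:dbar} for each $(x,y)$ gives
\[
\|Tu-\Pi Tu\|_{\mathfrak H}^2\le\frac CM\int_{\B\times\cC_R}e^{2F}(|u|+|\nabla u|)^2\le\frac{C_1}MN(u)^2,
\]
with $C_1$ independent of $M$. We choose $M=2C_0C_1$. By Pythagoras' theorem,
\begin{equation}\label{eq:projected}
N(u)^2\le2C_0\|\Pi Tu\|_{\mathfrak H}^2 .
\end{equation}

Let $\phi\in L^2(\cC_R)$. By \eqref{eq:projected}, the conjugate-linear functional $\Pi Tu\mapsto\int_\B\ip u\phi\,dz$ is well defined and has norm at most $C\|\phi\|$. It is represented by a unique $g$ in the closure of $\Pi T\mathfrak T$, and $g$ depends linearly and boundedly on $\phi$. The function $g$ is holomorphic in $z$. Since $r^{-1}e^{-2F}\ge c\,e^{-2br}$, the mean value property shows that
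\[
S(z)\phi=e^{-br}g(z)
\]
defines a holomorphic family of bounded operators on $L^2(\cC_R)$.

As $\ip{\Pi Tu}g_{\mathfrak H}=\ip{Tu}g_{\mathfrak H}$, the definition of $g$ says that
\[
\int_\B\ip{u(z)}{A(z)g(z)-\phi}\,dz=0\qquad\text{for all }u\in\mathfrak T,
\]
where $A(z)g(z)$ is taken in the sense of distributions. Expand $A(z)g(z)-\phi=\sum_\alpha\gamma_\alpha z^\alpha$, with $\gamma_\alpha\in H^{-2}_{\mathrm{loc}}(\cC_R)$. Take $u=e^{-2F}z^\alpha\varphi$ with $\varphi\in C_c^\infty(\cC_R)$. Since $F$ is radial in $z$, we obtain $\ip{m_\alpha\varphi}{\gamma_\alpha}=0$, where
\[
m_\alpha(x)=\int_\B|z^\alpha|^2e^{-2F}dz
\]
is smooth and positive. So every $\gamma_\alpha$ vanishes, which means that $A(z)e^{br}S(z)\phi=\phi$ on $\cC_R$. Taking adjoints gives \eqref{eq:inverse} with $G(z)=S(\bar z)^*$.
\end{proof}

\section{Fredholm property of the eigenvalue problem}\label{sec:fredholm}

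Throughout this section we assume (C), and we fix a regular point $(k_0,E_0)$ and a number $b>0$.

\begin{proposition}\label{pr:reduction}
There is an integer $N\ge0$ and, near $z=0$, a holomorphic family of injective linear maps $\Phi(z):\C^N\to H^2(\cC)$ such that the range of $\Phi(z)$ contains every $u\in\ker A(z)$ with $e^{br}u\in L^2$.
\end{proposition}

\begin{proof}
For such $u$, interior elliptic estimates give $e^{br}\nabla u\in L^2$. By density, \eqref{eq:inverse} applies to $\chi_\Lambda\chi u$. Letting $\Lambda\to\infty$, we find that $u=K(z)u$, where
\[
K(z)=1-\chi+G(z)e^{br}[-\Delta_x,\chi].
\]
This is a holomorphic family of compact operators from $H^2(\cC)$ to $L^2(\cC)$. So $u$ lies in the kernel of
\[
\cA(z):H^2\to L^2\oplus L^2,\qquad \cA(z)u=(A(z)u,\ u-K(z)u).
\]
For all $w\in H^2$,
\[
\|w\|_{H^2}\le C(\|A(0)w\|+\|w\|)\le C(\|\cA(0)w\|+\|K(0)w\|).
\]
Hence $\cA(0)$ has closed range and a kernel of finite dimension $N$. Let $P_0$ be the orthogonal projection onto this kernel, and choose a bounded $B_0$ with $B_0\cA(0)=1-P_0$. If $\cA(z)u=0$, then
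\[
\big(1+B_0(\cA(z)-\cA(0))\big)u=P_0u .
\]
The operator on the left is invertible for small $z$. Let $\Phi(z)$ be the restriction of its inverse to $\ker\cA(0)$.
\end{proof}

Define the holomorphic $N\times N$ matrix and its determinant
\[
\cM(z)=\big(A(\bar z)\Phi(\bar z)\big)^*A(z)\Phi(z),\qquad d(z)=\det\cM(z),
\]
with $d=1$ if $N=0$. For real $z$, the matrix $\cM(z)$ is non-negative and has the same kernel as $A(z)\Phi(z)$. So for real $z$,
\begin{equation}\label{eq:kernels}
\{u\in\ker A(z):e^{br}u\in L^2\}\subset\Phi(z)\ker\cM(z)\subset\ker A(z).
\end{equation}

\begin{proposition}\label{pr:thomas}
The function $d$ does not vanish identically on any real segment parallel to one of the $k_i$-axes.
\end{proposition}

\begin{proof}
Suppose that it does, say for $i=1$ and at energy $E$. On a subsegment, $\cM$ has constant rank, so its kernel has a nowhere vanishing analytic section. Choose a point $k$ of that subsegment with $k_1\notin2\pi\Z$. Applying $\Phi$ and continuing analytically, we see that $H(k+\zeta e_1)-E$ has a non-trivial kernel for every small complex $\zeta$.

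Let $2\delta=\operatorname{dist}(k_1,2\pi\Z)$, and consider the half-strip $|\re\zeta|<\delta$, $\im\zeta>0$. There the symbol of $H_0(k+\zeta e_1)-E$ has imaginary part $2\im\zeta\,(k_1+\re\zeta+2\pi j_1)$, whose modulus is at least $2\delta\im\zeta$. So this operator has a holomorphic inverse $R_0(\zeta):L^2\to H^2$, with norm at most $(2\delta\im\zeta)^{-1}$ on $L^2$. The operator $VR_0(\zeta)$ is compact, because $V\to0$ as $r\to\infty$, and it is small for large $\im\zeta$. By the analytic Fredholm theorem, $1+VR_0(\zeta)$ is invertible outside a discrete subset of the half-strip. This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Analytic variation of the surface states}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Cover the regular set by countably many neighborhoods in which Corollary~\ref{cor:decay} and Proposition~\ref{pr:reduction} hold with the same $b$. It suffices to work in one of them. There, both inclusions in \eqref{eq:kernels} are equalities, so the real zeros of $d$ are exactly the pairs $(k,E)$ for which $E$ is an eigenvalue of $H(k)$.

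Since $H(k)$ has only countably many eigenvalues, $d$ vanishes to finite order in $E$. Each zero therefore lies in one of the sets $\{\partial_E^ld=0\ne\partial_E^{l+1}d\}$, $l\ge0$. These sets are covered by countably many analytic graphs $E=\lambda(k)$ over balls. Discard the graphs on which $d(k,\lambda(k))\not\equiv0$; this loses eigenvalues only for a null set of $k$. On each remaining graph, $\cM(k,\lambda(k))$ has constant rank outside a closed null set. Cover the complement of that set by countably many balls on which $\ker\cM(k,\lambda(k))$ has an analytic basis, and apply $\Phi$. This proves (1) and (2). By Proposition~\ref{pr:thomas}, the analytic function $\partial_{k_i}\lambda$ is not identically zero on any of these balls, which proves (3).
\end{proof}

\subsection{Non-vanishing of the velocity}\label{sec:velocity}
Fix a coordinate direction in $k$, say the first, and a line $k(s)=(s,k')$ that is not contained in any hyperplane $\{\tau_j=\tau_l\}$. Almost every $k'$ gives such a line. Write $H_s=H(k(s))$ and
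\[
\cE=\{(s,E,u)\in\R^2\times H^2(\cC):\ \|u\|=1,\ H_su=Eu\}.
\]
The \emph{velocity} of $p=(s,E,u)\in\cE$ is $\nu(p)=2\ip u{(D_{y_1}+s)u}$, and we let $\cE_0=\{\nu=0\}$. Call a subset of $\cE$ \emph{negligible} if its projection to the $s$-axis is a null set. Since $\cE$ is a separable metric space, a set is negligible as soon as each of its points has a negligible relative neighborhood.

\begin{lemma}\label{lem:slope}
For $p\in\cE$ and $\eta>0$, there is a neighborhood of $p$ in $\cE$ in which any two points satisfy
\[
|E-\tilde E-\nu(p)(s-\tilde s)|\le\eta|s-\tilde s| .
\]
\end{lemma}

\begin{proof}
This follows from the identity
\[
(E-\tilde E)\ip{\tilde u}u=\ip{\tilde u}{(H_s-H_{\tilde s})u}=(s-\tilde s)\ip{\tilde u}{(2D_{y_1}+s+\tilde s)u}.
\]
As both points tend to $p$, the first inner product tends to $1$ and the last to $\nu(p)$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $f(s,E)$ be real-valued and analytic on an open set, and suppose that it does not vanish identically on any segment of constant $E$. Then the set of points of $\cE_0$ at which $f=0$ is negligible.
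\end{lemma}

\begin{proof}
Each zero lies in one of the sets $\{\partial_s^lf=0\ne\partial_s^{l+1}f\}$. It therefore suffices to consider zeros at which $\partial_sf\ne0$. Near such a zero, the zero set is the graph of a Lipschitz function of $E$. By Lemma~\ref{lem:slope}, nearby points of our set satisfy $|s-\tilde s|\le C|E-\tilde E|\le C\eta|s-\tilde s|$. For small $\eta$, this forces $s=\tilde s$.
\end{proof}

\begin{proposition}\label{pr:velocity}
Under \textup{(A)} or \textup{(B)}, the set $\cE_0$ is negligible.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:zeros} with $f=E-\tau_j(k(s))$ disposes of the thresholds. The other non-regular points have $s$ in a countable set. For $b>0$, let $\cE_{0,b}$ be the set of regular points of $\cE_0$ at which $H_s$ has some eigenfunction $\tilde u$ of energy $E$ with $e^{br}\tilde u\in L^2$. By \eqref{eq:kernels}, this set is locally contained in $\{d=0\}$. It is therefore negligible, by Proposition~\ref{pr:thomas} and Lemma~\ref{lem:zeros}.

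Under (A), Corollary~\ref{cor:decay} shows that the sets $\cE_{0,1/l}$, $l\ge1$, contain all regular points of $\cE_0$. Under (B), they contain all but a negligible set of them, by Proposition~\ref{pr:app} below.
\end{proof}

\subsection{Transport}
The passage from velocities to transport follows \cite{AK,Simon,BDMY}. Let $P=-i\nabla$ on $\R^{n+m}$, and put
\[
\bar P(t)=\frac2t\int_0^te^{i\sigma H}Pe^{-i\sigma H}\,d\sigma .
\]
These operators are uniformly bounded from $H^1$ to $L^2$. For a coordinate $q_i$ of $\R^{n+m}$, let $f_\eps=\eps^{-1}\arctan(\eps q_i)$. As $\eps\to0$,
\begin{equation}\label{eq:commutator}
i[H,f_\eps]=2f_\eps'P_i-if_\eps''\to2P_i
\end{equation}
boundedly and strongly as operators from $H^1$ to $L^2$. Integrating the Heisenberg equation for $f_\eps$ and passing to the limit gives the Radin--Simon identity \cite{RaS}
\begin{equation}\label{eq:radin}
t^{-1}Q_H(t)\psi=t^{-1}Q\psi+\bar P(t)\psi,\qquad\psi\in D(Q)\cap H^1 .
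\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Let $\psi\in\Hs\cap H^1$ be non-zero, and write $\psi(k)=(U\psi)(k)$. The fibers of $P$ are $P(k)=(D_x,D_y+k)$. Let $\pi_E$ denote the eigenprojections of $H(k)$. If $H(k)u=Eu$, then the mean ergodic theorem gives
\[
\bar P(t,k)u=\frac2t\int_0^te^{i\sigma(H(k)-E)}P(k)u\,d\sigma\to2\pi_EP(k)u .
\]
For almost every $k$, the expansion $\psi(k)=\sum_E\pi_E\psi(k)$ converges in the form norm of $H(k)$, which is equivalent to the $H^1$ norm. Also $\|\bar P(t,k)\psi(k)\|\le C\|\psi(k)\|_{H^1}$. By dominated convergence, $\bar P(t)\psi$ converges to the element of $\Hs$, in each component, whose fibers are the orthogonal sums
\begin{equation}\label{eq:limit}
2\sum_E\pi_EP(k)\pi_E\psi(k).
\end{equation}

If $u$ and $\tilde u$ are eigenfunctions with the same eigenvalue, then $\ip{\tilde u}{[H(k),f_\eps(x_i)]u}=0$. The fiber version of \eqref{eq:commutator} gives $\ip{\tilde u}{D_{x_i}u}=0$. So the $x$-components of \eqref{eq:limit} vanish.

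Now consider the measurable set of $k$ for which $\psi(k)\ne0$ and the $y_1$-component of \eqref{eq:limit} vanishes. For such $k$, some $u=\pi_E\psi(k)$ is non-zero and satisfies $\ip u{(D_{y_1}+k_1)u}=0$. By Proposition~\ref{pr:velocity} and Fubini's theorem, this set is null. Hence the $y_1$-component of $\lim\bar P(t)\psi$ is non-zero, and the same argument applies to every $y_i$. If also $\psi\in D(Q)$, then \eqref{eq:radin} gives the transport statement.

Finally, let $\Sigma\subset\R$ be a Borel null set. Near a point of $\cE\setminus\cE_0$, Lemma~\ref{lem:slope} shows that $s$ is a Lipschitz function of $E$. Together with Proposition~\ref{pr:velocity}, this shows that the points of $\cE$ with $E\in\Sigma$ form a negligible set. By Fubini's theorem, $1_\Sigma(H)\psi=0$ for all $\psi\in\Hs$. Any eigenfunction of $H$ lies in $\Hs$, so there are none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
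We first run Agmon's argument in each fiber. Let $L^{2,\sigma}=\langle x\rangle^{-\sigma}L^2$, and define $H^{2,\sigma}$ similarly. For $\sigma>1/2$ and $\lambda>0$, we use two facts about $\R^n$ \cite[Thms.~4.1 and 3.2]{A}. The resolvent of $-\Delta$ has norm-continuous boundary values $R(\lambda\pm i0):L^{2,\sigma}\to H^{2,-\sigma}$. If $f\in L^{2,\sigma}$ and $\im\ip f{R(\lambda\pm i0)f}=0$, so that $\hat f$ vanishes on the sphere $|\xi|^2=\lambda$, then $R(\lambda\pm i0)f\in L^{2,\sigma-1}$.

Fix $k$. Away from thresholds, both facts carry over to the resolvent $R_0$ of $H_0(k)$. Indeed, the finitely many open channels contribute to the imaginary part with the same sign, and on the remaining channels the resolvent preserves every $L^{2,\sigma}$.

Take $1/2<\sigma<(1+\eps)/2$. Then $VR_0(E\pm i0)$ is compact on $L^{2,\sigma}$. Suppose that $f=-Vu\ne0$, where $u=R_0(E\pm i0)f$. Then $\ip fu$ is real. So $f\in L^{2,\sigma'}$ with $\sigma'\ge\sigma$ implies $u\in L^{2,\sigma'-1}$, and hence $f\in L^{2,\sigma'+\eps}$. Iterating, we find that $u$ is an $L^2$ eigenfunction of $H(k)$. Consequently, $1+VR_0(E\pm i0)$ is invertible outside a closed countable set of energies, and there the resolvent of $H(k)$ has continuous boundary values from $L^{2,\sigma}$ to $L^{2,-\sigma}$. So $H(k)$ has no singular continuous spectrum, and $\langle x\rangle^{-\sigma}$ is locally smooth for $H(k)$ and $H_0(k)$. By Kato's theory \cite[Thms.~XIII.30 and XIII.31]{RS4}, the wave operators for this pair exist and are complete.

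Integrating in $k$, we see that $\Omega=\operatorname{s-lim}_{t\to\infty}e^{itH}e^{-itH_0}$ exists and has range $\Hs^\perp$. So $H$ is absolutely continuous on $\Hs^\perp$. It is absolutely continuous on $\Hs$ by Theorem~\ref{thm:transport}, since (A) holds.

Write $\psi=\psi_s+\Omega\phi$ with $\psi_s\in\Hs$. Since $\Omega$ intertwines $H_0$ and $H$, both $\psi_s$ and $\phi$ lie in $H^1$. If $\phi\in H^2$, then $e^{-itH}\Omega\phi-e^{-itH_0}\phi$ is bounded in $H^2$ and tends to zero in $L^2$, hence also in $H^1$. Therefore $\bar P(t)\Omega\phi\to2\Omega P\phi$. By density, this holds for all $\phi\in H^1$. The limit of $\bar P(t)\psi_s$ was found in \eqref{eq:limit}, and it is orthogonal to $2\Omega P\phi$ in each component. Since each $P_i$ is injective, the remaining assertions follow from \eqref{eq:radin} and the proof of Theorem~\ref{thm:transport}.
\end{proof}

\appendix
\section{Slow decay in one transverse variable}\label{sec:app}

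We assume (B), with $\beta<1$ without loss of generality, and keep the notation of Section~\ref{sec:velocity}.

\begin{proposition}\label{pr:app}
At all regular points $(s,E,u)\in\cE_0$ outside a negligible set, $H_s$ has an eigenfunction $\tilde u$ of energy $E$ with $e^{br}\tilde u\in L^2$ for some $b>0$.
\end{proposition}

We regard $V$ as a function of $r>1$ and $y$, treating the two half-lines separately when $n=1$. Let $V^{(j)}(r)$ be its Fourier coefficients in $y$. At a regular point, put $\kappa_j=(E-\tau_j(k))^{1/2}$ for $j\in J$, and consider the finite system
\begin{equation}\label{eq:system}
-w_j''+\sum_{l\in J}V^{(j-l)}(r)w_l=\kappa_j^2w_j,\qquad j\in J .
\end{equation}

\begin{lemma}\label{lem:bounded}
Let $(k,E)$ be regular, with $E$ an eigenvalue of $H(k)$. Suppose that all solutions of \eqref{eq:system} and their derivatives are bounded. Then some eigenfunction $\tilde u$ of energy $E$ satisfies $e^{br}\tilde u\in L^2$ for some $b>0$.
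\end{lemma}

\begin{proof}
If $n=1$, let $w$ be the restriction of an eigenfunction to a half-line. If $n\ge2$, take an eigenfunction of the form $r^{-(n-1)/2}w(r,y)$ times a spherical harmonic. In both cases, $w\in H^2((1,\infty)\times\T^m)$ and
\[
-w''+(h(k)-E+V+cr^{-2})w=0
\]
for a real constant $c$. Split $w=w_o+w_c$ into its components in the open channels and in the remaining ones. Let $F=b\min(r,\Lambda)$, and put
\[
S=\sup_{r\ge R}e^F|w_o|,\qquad S'=\|e^Fw_c\|_{L^2(r>R)} .
\]
Both quantities are finite.

The fundamental matrix of \eqref{eq:system} is bounded and has constant determinant, so its inverse is bounded. Since $w_o$ and $w_o'$ tend to zero, variation of constants from infinity gives
\[
|w_o(r)|\le C\int_r^\infty\big(\rho^{-\beta}\|w_c(\rho)\|_{L^2(\T^m)}+\rho^{-2}|w_o(\rho)|\big)\,d\rho .
\]
As $F$ is non-decreasing, it follows that $S\le CR^{1/2-\beta}S'+CR^{-1}S$.

On the remaining channels, $h(k)-E$ is strictly positive. Pair the equation with $e^{2F}w_c$ and integrate by parts over $(R,\infty)$. For small $b$ and large $R$, we obtain $S'\le CR^{1/2-\beta}S+C_R$. Here $C_R$ comes from the boundary term and does not depend on $\Lambda$. Fixing a large $R$, we conclude that $S$ and $S'$ are bounded uniformly in $\Lambda$. Hence $e^{br/2}w\in L^2$.
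\end{proof}

The curves along which we study \eqref{eq:system} are only Lipschitz, so the next estimate is proved without integration by parts.

\begin{lemma}\label{lem:osc}
Let $\phi$ and $\mu$ be real Lipschitz functions on a compact interval $I_0$, with $\phi$ bi-Lipschitz. Let $Z$ be real and absolutely continuous, with $|Z'(r)|\le C_0r^{-1/2}$. Then, uniformly in $L\ge1$,
\[
\int_{I_0}\Big|\int_L^{2L}e^{i\phi(s)r+i\mu(s)Z(r)}f(r)\,dr\Big|^2ds\le C\|f\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\phi(s)=s$ and $Z(L)=0$. Partition the $s$-interval into intervals $I$ of length $L^{-1/2}$, and partition $[L,2L]$ into intervals $K$ of length $L^{1/2}$; the last one of each may be shorter. Let $\tilde\mu$ and $\tilde Z$ be the step functions that agree with $\mu$ and $Z$ at the left endpoints. Then
\[
\mu Z-\tilde\mu\tilde Z=\mu\,(Z-\tilde Z)+\big[L^{1/2}(\mu-\tilde\mu)\big]\big[L^{-1/2}\tilde Z\big].
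\]
Each term is a uniformly bounded function of $s$ times a uniformly bounded function of $r$. By Taylor expansion, multiplying an integral kernel by $e^{ig_1(s)g_2(r)}$ increases the operator norm by a factor of at most $e^{\|g_1\|_\infty\|g_2\|_\infty}$. So it suffices to treat a kernel that equals $c_{I,K}e^{isr}$ on $I\times K$, with $|c_{I,K}|=1$.

Choose a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[0,1]$ and Fourier support in $[-1,1]$. Put $\varphi_I(s)=\varphi(L^{1/2}(s-\inf I))$ and $\hat f_K(s)=\int_Ke^{isr}f(r)\,dr$. For fixed $I$, the Fourier supports of the functions $\varphi_I\hat f_K$ have bounded overlap. Hence
\[
\int_I\Big|\sum_Kc_{I,K}\hat f_K\Big|^2ds\le C\sum_K\|\varphi_I\hat f_K\|^2 .
\]
Now sum over $I$, using $\sum_I|\varphi_I|^2\le C$ and Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:app}]
\emph{Step 1: transversality.} Put $\eta_j=s+2\pi j_1$, so that $\partial_s\kappa_j=-\eta_j/\kappa_j$ at fixed $E$. The number $\rho_j=\tau_j-\eta_j^2$ does not depend on $s$. For distinct $j,l\in J$, consider
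\[
\eta_j^2\kappa_l^2-\eta_l^2\kappa_j^2=\eta_j^2(E-\rho_l)-\eta_l^2(E-\rho_j).
\]
Both $E-\rho_j$ and $E-\rho_l$ are positive. If this function vanished on a segment of constant $E$, we would have $j_1=l_1$ and $\rho_j=\rho_l$. That would give $\tau_j=\tau_l$, contrary to regularity. By Lemma~\ref{lem:zeros}, we may discard the points of $\cE_0$ at which one of these functions, or one of the $\eta_j$, vanishes.

For $p=(j,\pm)\in J\times\{+,-\}$, write $\kappa_p=\pm\kappa_j$. At every remaining regular point of $\cE_0$, we then have $\partial_s(\kappa_q-\kappa_p)\ne0$ for $p\ne q$. By Lemma~\ref{lem:slope}, the nearby points of $\cE_0$ lie on the graph of a function $E=\lambda(s)$ with arbitrarily small Lipschitz constant. Extend $\lambda$ to a short interval $I_0$ with the same constant. We can thus arrange that the graph consists of regular points and that each $\kappa_q-\kappa_p$ is bi-Lipschitz along it. By Lemma~\ref{lem:bounded}, it remains to prove that the solutions of \eqref{eq:system} at $(s,\lambda(s))$, and their derivatives, are bounded for almost every $s\in I_0$.

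\emph{Step 2: an average estimate.} Put
\[
Z(r)=\int_1^rV^{(0)},\qquad \vartheta_p=\kappa_pr-\frac{Z(r)}{2\kappa_p},\qquad a_p=\frac12e^{-i\vartheta_p}\Big(w_j+\frac{w_j'}{i\kappa_p}\Big).
\]
Then \eqref{eq:system} becomes $a'=Ba$, where $B_{pp}=0$ and, for $p=(j,\pm)$ different from $q=(l,\pm)$,
\[
B_{pq}=\frac{V^{(j-l)}(r)}{2i\kappa_p}\,e^{i(\vartheta_q-\vartheta_p)} .
\]
Let $L=2^N$. Let $K$ range over the dyadic subintervals of $[L,2L]$ of length at least $1$, and put $\omega_K=\|\int_KB\,dr\|$. Lemma~\ref{lem:osc} gives $\int_{I_0}\omega_K^2\,ds\le C|K|L^{-2\beta}$. Summing,
\[
\int_{I_0}\sum_K\omega_K^2\,ds\le C(N+1)L^{1-2\beta}.
\]
Fix $0<\gamma<2\beta-1$. By the Borel--Cantelli lemma, for almost every $s$ we have $\sum_K\omega_K^2\le L^{-\gamma}$ for all large $N$. Fix such an $s$.

\emph{Step 3: the propagator.} We use a dyadic argument familiar from Young integration. Let $T_K$ be the propagator of $a'=Ba$ across $K$, and put $e_K=\|T_K-1-\int_KB\|$. If $K'$ and $K''$ are the left and right halves of $K$, then $T_K=T_{K''}T_{K'}$. It follows that
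\[
e_K\le e_{K'}+e_{K''}+(e_{K'}+\omega_{K'})(e_{K''}+\omega_{K''}).
\]
The sums $S_l=\sum_{|K|=2^l}e_K$ therefore satisfy
\[
S_{l+1}\le S_l+S_l^2+\sum_{|K|=2^l}\omega_K^2 .
\]
Since $\|B\|\le CL^{-\beta}$ on $[L,2L]$, we have $S_0\le CL^{1-2\beta}\le L^{-\gamma}$ for large $N$. Once also $9NL^{-\gamma}\le1$, induction gives $S_l\le3L^{-\gamma}$ for all $l\le N$. Hence $\|T_K\|\le1+4L^{-\gamma/2}$ for every $K$.

Each interval $[L,r]$ with $r\le2L$ is a union of at most $N+1$ intervals $K$ and one interval of length less than $1$. So the propagator across it has norm at most $\exp(CN2^{-\gamma N/2})$. The product of these bounds over $N$ converges. Thus all solutions of $a'=Ba$ are bounded, which completes the proof.
\end{proof}

\end{document}
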